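\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\HH}{\mathrm{H}_{\mathrm{MW}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\ab}[1]{\langle #1\rangle}
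\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\title[Defining relations for MW-motivic cohomology]{Defining relations for the Milnor-Witt motivic cohomology of hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peng presented the Milnor-Witt motivic cohomology ring of a hyperplane complement by symbols of units and generalized Steinberg relations. We determine exactly which sets of such relations give a presentation, over a general base scheme and for all motivic ring spectra at once. The criterion consists of a condition on the Orlik-Solomon algebra and a condition at the real points. We then characterize combinatorially the arrangements for which the ordinary Steinberg relations suffice, and we answer Peng's question on the Milnor-Witt $K$-theory of the coordinate ring.
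\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be obtained by removing finitely many hyperplanes from an affine space over a perfect field $K$. Chatzistamatiou \cite{Cha} described the motivic cohomology ring of $U$ by generators and relations. For $\mathrm{char}(K)\neq2$, Peng \cite[Theorem 1.1]{Peng} refined this to Milnor-Witt motivic cohomology: the $\HH(K)$-algebra $\HH(U)$ has a generator $(f)$ for each unit $f$ on $U$, and the relations are
\begin{enumerate}[label=(\arabic*)]
\item $(\lambda)=[\lambda]$ for constant $\lambda$,
\item $(fg)=(f)+(g)+\eta(f)(g)$,
\item $(f_1)\cdots(f_t)=0$ whenever $f_1+\dots+f_t=1$,
\item $(f)^2=[-1](f)$, or equivalently $(f)(-f)=0$.
\end{enumerate}
The definition of Milnor-Witt $K$-theory uses (3) only for $t=2$, and does not use (4). Peng left open whether $\bigoplus_d\HH^{d,d}(U)$ nevertheless agrees with $\KMW_*(\cO(U))$. More generally, one may ask which of the relations are needed.

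In this paper we answer both questions. We also allow any motivic ring spectrum, and any family of arrangements over a base. To state the result, we need some notation.

Let $S$ be a nonempty reduced scheme, quasi-compact and quasi-separated. Let $\phi_1,\dots,\phi_n$ be polynomials on $\bA^N_S$ which have degree one on every fibre, and let $U\subset\bA^N_S$ be the locus where all of them are invertible. Put $\phi_0=1$. For $s\in S$, let $M_s$ be the matroid of linear dependence of $\phi_0,\dots,\phi_n$ over the residue field $\kappa(s)$. Let $Q\subset\bigoplus_{i=0}^n\bZ e_i$ be the lattice of vectors with coordinate sum zero, and $T(Q)$ its tensor algebra. The Orlik-Solomon algebra of the fibre is $A_s=\Lambda Q/I_s$, where $I_s$ is generated by the products
\begin{equation}\label{eq:OS}
(e_{i_1}-e_{i_0})\cdots(e_{i_t}-e_{i_0})
\end{equation}
for the circuits $\{i_0,\dots,i_t\}$ of $M_s$. We drop the index $s$ when $M_s$ does not depend on it.

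Let $G$ be the group of formal monomials $f=\lambda\phi_1^{a_1}\cdots\phi_n^{a_n}$ with $\lambda\in\cO(S)^\times$ and $a_i\in\bZ$, and put $\dv f=\sum a_i(e_i-e_0)\in Q$. For distinct hyperplanes over a field, $G=\cO(U)^\times$ and $\dv f$ is the divisor of $f$ on $\bP^N$. A \emph{null word} is a nonempty sequence $w=(f_1,\dots,f_t)$ in $G$ whose sum in $\cO(U)$ is $0$ or $1$. We set
\[
\dv w=\dv f_1\otimes\dots\otimes\dv f_t\in T(Q).
\]
Let $\Sigma$ be a set of null words. At a point $u$ of $U$ with values in a real closed field, each word has at least one positive letter. If a word of $\Sigma$ has exactly one, we call that letter a \emph{pivot} at $u$.

For a motivic ring spectrum $E$ over $S$, let $E(S)\{G\}$ be the free graded associative $E(S)$-algebra on symbols $(f)$, $f\in G$, of bidegree $(1,1)$. Let $J_\Sigma$ be the ideal generated by the relations (1) and (2) and the monomials $(f_1)\cdots(f_t)$ for $(f_1,\dots,f_t)\in\Sigma$. We will see that $(f)\mapsto[f]$ always defines a homomorphism
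\[
\rho_E:E(S)\{G\}/J_\Sigma\longrightarrow E(U).
\]

\begin{theorem}\label{thm:main}
For any set $\Sigma$ of null words, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\rho_E$ is an isomorphism for every motivic ring spectrum $E$ over $S$.
\item The following two conditions hold:
\begin{itemize}
\item[\textup{(C)}] for every $s\in S$, the tensors $\dv w$, $w\in\Sigma$, generate the kernel of $T(Q)\to A_s$ as a two-sided ideal;
\item[\textup{(R)}] at every point of $U$ with values in a real closed field, the divisors of the pivots span $Q\otimes\bZ[1/2]$ over $\bZ[1/2]$.
\end{itemize}
\end{enumerate}
If $S$ is the spectrum of a field $K$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item The map $\rho_E$ is an isomorphism in all bidegrees $(d,d)$, for one $E$ such that $\KMW_*(K)\to\bigoplus_dE^{d,d}(K)$ is an isomorphism.
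\end{enumerate}
A set $\Sigma$ satisfying \textup{(a)} exists if and only if $M_s$ is independent of $s$. In that case the relations \textup{(1)--(4)} present $E(U)$ for every $E$, and finitely many instances of \textup{(3)} and \textup{(4)} are enough.
\end{theorem}

Both the sphere spectrum and Milnor-Witt motivic cohomology are allowed in (c). The last assertion contains the theorems of Chatzistamatiou and Peng. Condition (R) is not a consequence of (C): some sets of relations present motivic cohomology but fail for its Milnor-Witt refinement (Remark \ref{rem:example}). As a first consequence, we get the optimal range of $t$ in (3).

\begin{corollary}\label{cor:length}
Suppose that $M_s$ is independent of $s$. The relations \textup{(1)}, \textup{(2)}, \textup{(4)} and the relations \textup{(3)} with $t\le d$ present $E(U)$ for every $E$ if and only if $I$ is generated in degrees at most $d$.
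\end{corollary}

In the next two results, $K$ is any field and $U\subset\bA^N_K$ is the complement of $n\geq1$ distinct hyperplanes.

\begin{theorem}\label{thm:steinberg}
The relations \textup{(1)}, \textup{(2)} and $(f)(1-f)=0$ present $E(U)$ for every $E$ if and only if the kernel of $T(Q)\to A$ is generated by tensors $a\otimes b$ with $a,b\in Q$ linearly independent. In particular, this property depends only on the matroid $M$.

If $M$ is supersolvable, the property holds if and only if $\phi_0,\dots,\phi_n$ are, up to scalars, exactly the nonzero differences of a finite set of polynomials of degree at most one.
\end{theorem}

Finally, take $E$ as in (c), and consider the symbol map
\[
\gamma:\KMW_*(\cO(U))\longrightarrow\bigoplus_dE^{d,d}(U).
\]
It is surjective, and Peng's question is whether it is injective.

\begin{theorem}\label{thm:naive}
\begin{enumerate}[label=\textup{(\roman*)}]
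\item The kernel of $\gamma$ is generated by the elements $[f][-f]$ if and only if $I$ is generated in degree two.
\item The map $\gamma$ is an isomorphism if and only if $I$ is generated in degree two and $\{f,-f\}=0$ in $\KM_2(\cO(U))$ for every unit $f$.
\item If $K$ is infinite, $\gamma$ is never injective. If $K$ is finite and all $K$-rational hyperplanes are removed, $\gamma$ is an isomorphism.
\end{enumerate}
\end{theorem}

The additive part of our argument is the deletion and restriction method of \cite{Cha,Peng}. The main difficulty is to pass from (C) to the relations themselves. Indeed, $\eta$ is not nilpotent, and relation (2) does not respect the length of words. We therefore work separately modulo $\eta$ and after inverting $\eta$. In the second case we bound a number of sign vectors by a dimension in characteristic two. This idea comes from the Varchenko-Gelfand filtration and its relation to the Orlik-Solomon algebra modulo two \cite{VG,Pro}. Denham, Dorpalen-Barry and Proudfoot \cite{DDP} use the Varchenko-Gelfand ring in a related way to study locally consistent sign vectors.

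\subsection*{Conventions}
All schemes are quasi-compact and quasi-separated. A ring spectrum is an associative unital monoid in the stable motivic homotopy category $\SH(S)$, and $E(X)=\bigoplus_{p,q}E^{p,q}(X)$. Assuming $S$ reduced is harmless, since $\SH(S)\simeq\SH(S_{\mathrm{red}})$. A \emph{Steinberg unit} is a unit $f$ such that $1-f$ is a unit.

\section{Motivic cohomology theories}

This section collects the results we use from motivic homotopy theory. For a commutative ring $R$, the associative ring $\KMW_*(R)$ has generators $[f]$, $f\in R^\times$, of degree $1$ and a central generator $\eta$ of degree $-1$. Its relations are $[f][1-f]=0$ for Steinberg units $f$, and
\begin{equation}\label{eq:MW}
[fg]=[f]+[g]+\eta[f][g],\qquad \eta h=0,\quad\text{where } h=2+\eta[-1].
\end{equation}
We put $\ab f=1+\eta[f]$, $\epsilon=-\ab{-1}=1-h$ and $\KM_*(R)=\KMW_*(R)/\eta$.

For a scheme $X$, let $\pi^d(X)=\mathrm{Hom}_{\SH(X)}(\one,\Gm^{\wedge d})$. We need the following facts.
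\begin{enumerate}[label=(\Alph*)]
\item There is a natural ring homomorphism $\KMW_*(\cO(X))\to\pi^*(X)$ for every $X$ (\cite{Dru}, extending work of Hu-Kriz \cite{HK} and Morel). It is an isomorphism for fields \cite{Mor}. In particular $\pi^0$ of a field is its Grothendieck-Witt ring.
\item The functor $\pi^*$ takes cofiltered limits of schemes with affine transition maps to colimits. An object of $\SH(X)$ is zero if it vanishes on a closed subscheme and on its quasi-compact open complement. The object $\one$ is compact. See \cite[Appendix C]{Hoy}.
\item With the sign conventions of \cite{Dug}, we have
\begin{equation}\label{eq:comm}
x\alpha=\epsilon^{dq}\alpha x\qquad\text{for }x\in\pi^d(X),\ \alpha\in E^{p,q}(X).
\end{equation}
The other usual convention inserts a sign $(-1)^{d(p-q)}$, which would not affect our arguments.
\item Over a perfect field $K$ of characteristic not $2$, Milnor-Witt motivic cohomology is represented by a ring spectrum, and its diagonal part on $\Spec K$ is $\KMW_*(K)$ \cite{MW}.
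\end{enumerate}

In $E(S)\{G\}$, the symbols $(f)$ commute with the scalars by the rule \eqref{eq:comm} with $d=1$. No commutation among the symbols is imposed. Let $\kk\subset\pi^*(S)$ be the subring generated by $\eta$ and the $[\lambda]$, $\lambda\in\cO(S)^\times$, and define
\[
R_\Sigma=\kk\{G\}/J_\Sigma
\]
in the same way. Homogeneous elements of $\kk\{G\}$ commute with homogeneous scalars up to a power of $\epsilon$. Hence
\begin{equation}\label{eq:basechange}
E(S)\{G\}/J_\Sigma=E(S)\otimes_\kk R_\Sigma .
\end{equation}
Any point $s\in S$ gives an augmentation $\kk\to\KMW_*(\kappa(s))\to\bZ$ killing $\eta$ and all $[\lambda]$, and
\begin{equation}\label{eq:augment}
\bZ\otimes_\kk R_\Sigma=T(Q)/(\dv w:w\in\Sigma).
\end{equation}

\begin{proposition}[Gysin triangle]\label{prop:gysin}
Let $X$ be smooth over $S$, and let $t\in\cO(X)$ cut out a divisor $Z$ which is smooth over $S$. There is a distinguished triangle
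\[
\Sigma^\infty Z_+\wedge\Gm\to\Sigma^\infty(X\setminus Z)_+\to\Sigma^\infty X_+\xrightarrow{+1}.
\]
Its first arrow induces an $E(S)$-linear map $\partial:E(X\setminus Z)\to E(Z)$ with $\partial(\alpha[t])=\alpha|_Z$ for all $\alpha\in E(X)$.
\end{proposition}

\begin{proof}
The triangle is given by homotopy purity \cite{MV,Hoy}, the normal bundle being trivialized by $dt$. For the formula we argue as in \cite{Cha,Peng}. The map $(\mathrm{id},t):X\to X\times\bA^1$ is transverse to $X\times0$, so it induces a morphism of Gysin triangles. Identify $\bA^1/\Gm$ with $S^1\wedge\Gm$ by the boundary map. Then the first arrow of the target triangle is a section of the projection $\Sigma^\infty(X\times\Gm)_+\to\Sigma^\infty X_+\wedge\Gm$, and the formula follows.
\end{proof}

\section{Additive structure of the cohomology ring}

For the induction we use a slightly more general setting. Let $V$ be a vector bundle on $S$ with linear forms $\ell_0,\dots,\ell_n$, and put
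\[
U=\{\ell_0=1,\ \ell_1\cdots\ell_n\neq0\}\subset V.
\]
The case of the introduction is $V=\bA_S^{N+1}$, with $\ell_i$ the homogenization of $\phi_i$.

A subset $B\subset\{1,\dots,n\}$ is \emph{nbc} (contains no broken circuit) at $s$ if, over $\kappa(s)$, no $\ell_i$ with $0\le i\le n$ lies in the span of the $\ell_b$ with $b\in B$ and $b>i$. Equivalently, each family $(\ell_i,(\ell_b)_{b\in B,b>i})$ is independent. These points $s$ therefore form an open subscheme $S_B$. For $B=\{b_1<\dots<b_k\}$ we write $[\ell_B]=[\ell_{b_1}]\cdots[\ell_{b_k}]$, and we use the same notation for other products indexed by $B$.

\begin{proposition}\label{prop:basis}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The object $\Sigma^\infty U_+$ is an iterated extension of the objects $\Sigma^\infty(S_B)_+\wedge\Gm^{\wedge|B|}$, one for each $B$.
\item If the matroid of the $\ell_i$ is constant on $S$, then the classes $[\ell_B]$ with $B$ nbc form a basis of the left $E(S)$-module $E(U)$.
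\item If moreover $n\geq1$ and no $\ell_i$ vanishes at any point of $S$, the restriction $E(U')\to E(U)$ is injective, where $U'$ is defined by omitting $\ell_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The schemes $U$ and $S_B$ lie over $S_\emptyset$, the locus where all the forms are nonzero. We may thus assume $S=S_\emptyset$; in (ii), the only other possibility is $S_\emptyset=\emptyset$, which is trivial. If $n=0$, then $U\to S$ is an affine bundle, and homotopy invariance applies.

If $n\geq1$, let $U''$ be defined by the restrictions of $\ell_0,\dots,\ell_{n-1}$ to the vector bundle $\ker\ell_n$. It is the smooth divisor $\{\ell_n=0\}$ in $U'$, possibly empty, and its complement is $U$. At any point of $S$, a set $B$ not containing $n$ is nbc for $U$ if and only if it is nbc for $U'$. Likewise, $B\cup\{n\}$ is nbc for $U$ if and only if $B$ is nbc for $U''$. Now (i) follows by induction from Proposition \ref{prop:gysin}.

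In (ii), the matroids of $U'$ and $U''$ are also constant. Since $\partial[\ell_{B\cup\{n\}}]=[\ell_B]|_{U''}$, the map $\partial$ is onto by induction. The sequence
\[
0\to E(U')\to E(U)\xrightarrow{\partial}E(U'')\to0
\]
is therefore exact, which gives (ii) and (iii).
\end{proof}

\section{Relations among symbols}

We first do some computations of the kind found in \cite[\S3.1]{Mor}, keeping track of which relations they use. Consider any ring with a central element $\eta$ and elements $[f]$ satisfying \eqref{eq:MW}, where $f$ runs through $G$ or the unit group of a ring. Since $fg=gf$, we have $\eta[f][g]=\eta[g][f]$, so $\ab f$ commutes with every $[g]$. Also
\[
\ab{fg}=\ab f\ab g,\qquad[fg]=[f]+\ab f[g],\qquad\ab fh=h,\qquad\epsilon\eta=\eta.
\]
From $h^2=2h$ we get $\ab1=(h-1)^2=1$, and hence $[1]=0$ and $[f]=-\ab f[f^{-1}]$. Put
\[
q(f)=[f][-f],\qquad c(f,g)=[f][g]-\epsilon[g][f].
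\]

\begin{lemma}\label{lem:symbols}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\eta c(f,g)=0$, and $c$ is a homomorphism in each variable.
\item If $\eta q(f)=0$, then $\ab f^2=1$ and $q(fg)=q(f)+q(g)+c(f,g)$ for all $g$. The elements $f$ with $\eta q(f)=0$ form a subgroup.
\item If $q(f)=q(g^{-1})=q(f/g)=0$, then $c(f,g)=0$.
\item In the unit group of a ring, if $f$ is a Steinberg unit such that $[f][1-f]=[f^{-1}][1-f^{-1}]=0$, then $q(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $\epsilon\eta=\eta$. It gives
\[
c(ff',g)=c(f,g)+\ab fc(f',g)=c(f,g)+c(f',g),
\]
and similarly in the second variable.

(ii) We have $0=\eta^2q(f)=(\ab f-1)(\ab{-f}-1)=\ab{-1}(\ab f^2-1)$. The hypothesis also gives $\ab f[-f]=[-f]$ and $\ab{-f}[f]=[f]$. Thus
\begin{align*}
q(fg)&=([f]+\ab f[g])([-f]+\ab{-f}[g])\\
&=q(f)+[f][g]+[g][-f]+\ab{-1}[g]^2.
\end{align*}
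Substituting $[-f]=[-1]+\ab{-1}[f]$ gives the formula. Multiplying it by $\eta$ shows closure under products and, with $g=f^{-1}$, under inverses.

(iii) This follows from (i) and (ii).

(iv) Multiply $[1-f]=[-f]+\ab{-f}[1-f^{-1}]$ on the left by $[f]=-\ab f[f^{-1}]$.
\end{proof}

In $R_\Sigma$, the commutation rule for scalars gives
\begin{equation}\label{eq:four}
(f)(-f)=\ab{-1}\bigl((f)^2-[-1](f)\bigr).
\end{equation}
This justifies the two forms of relation (4).

\begin{proposition}\label{prop:null}
Let $X$ be any scheme, and let $f_1,\dots,f_t$ be units on $X$ with sum $0$ or $1$, where $t\geq1$. Then $[f_1]\cdots[f_t]=0$ in $\pi^t(X)$.
\end{proposition}

\begin{proof}
Over $\bZ$, the restriction $\pi^*(\Gm)\to\pi^*(\Gm\setminus\{1\})$ is injective by Proposition \ref{prop:basis}(iii). By Lemma \ref{lem:symbols}(iv), the coordinate $x$ therefore satisfies $q(x)=0$. Pulling back, we get $q=0$ on every scheme, and hence $c=0$.

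We now use induction on $t$, following \cite[Lemma 1.3]{Mil}. The case $t=1$ is clear. Let $t\ge2$, and suppose first that $g=f_2+\dots+f_t$ is a unit. It equals $-f_1$ or $1-f_1$, so $[f_1][g]=0$. Write $[f_i]=[g]+\ab g[f_i/g]$ for $i\geq2$. Since $c=0$, all terms containing $[g]$ disappear, and
\[
[f_1]\cdots[f_t]=\ab g^{t-1}[f_1][f_2/g]\cdots[f_t/g]=0.
\]
This covers the case of sum $0$.

For sum $1$, it suffices to treat the subscheme $\{x_1+\dots+x_t=1\}$ of $\Gm^t$ over $\bZ$. The forms
\[
x_1+\dots+x_t,\quad x_1,\ \dots,\ x_t,\quad x_2+\dots+x_t
\]
are sums of consecutive variables. They are thus totally unimodular, and have the same matroid over every field. By Proposition \ref{prop:basis}(iii), we may invert the last one, and then the first case applies.
\end{proof}

Thus $\rho_E$ is well defined. For the rest of this section, assume that $M_s$ is constant. Let $\{i_0<\dots<i_t\}$ be a circuit. The forms $\phi_{i_1},\dots,\phi_{i_t}$ span a subbundle of $\cO_S^{N+1}$ which contains $\phi_{i_0}$ at every point. As $S$ is reduced, $\phi_{i_0}=\sum_j\lambda_j\phi_{i_j}$ for unique $\lambda_j\in\cO(S)$. The $\lambda_j$ vanish nowhere, so we obtain a null word
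\[
(\lambda_1\phi_{i_1}/\phi_{i_0},\dots,\lambda_t\phi_{i_t}/\phi_{i_0}).
\]
Let $\Sigma_0$ be the finite set of these \emph{circuit words} and the words $(\phi_i/\phi_j,-\phi_i/\phi_j)$ for $0\le i,j\le n$. Let $\cH\subset\pi^*(U)$ be the image of $\kk\{G\}$.

\begin{proposition}\label{prop:finite}
The map $R_{\Sigma_0}\to\cH$ is an isomorphism, and $\cH$ is free over $\kk$ on the $[\phi_B]$ with $B$ nbc. Moreover $E(S)\otimes_\kk\cH\cong E(U)$ for every $E$.
\end{proposition}

\begin{proof}
Put $x_i=(\phi_i)$, so that $x_0=0$. By Proposition \ref{prop:basis}(ii), it suffices to show that the $x_B$ with $B$ nbc span $R_{\Sigma_0}$. Lemma \ref{lem:symbols} and \eqref{eq:four} give
\[
(\phi_i^{-1})=-\ab{\phi_i}x_i,\qquad x_ix_j=\epsilon x_jx_i,\qquad x_i^2=[-1]x_i .
\]
Hence the $x_B$ for all $B\subset\{1,\dots,n\}$ span. If $B$ is not nbc, it contains $\{i_1,\dots,i_t\}$ for some circuit $\{i_0<\dots<i_t\}$. Up to a unit, the relation given by the circuit word reads
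\[
\prod_{j=1}^t\bigl(\ab{\lambda_j}x_{i_j}+[\lambda_j]-x_{i_0}\bigr)=0.
\]
Multiplying by the other factors of $x_B$, we express $x_B$ through monomials $x_{B'}$, where $B'\subset B\cup\{i_0\}$ omits at least one of $i_1,\dots,i_t$. We conclude by induction on the sum of the elements of $B$.
\end{proof}

\begin{remark}\label{rem:OS}
Applying \eqref{eq:augment} to $\Sigma_0$ gives $\bZ\otimes_\kk\cH=A$. Thus $\dv w$ vanishes in $A$ for every null word $w$. We also recover the classical basis of $A$ \cite[Chapter 3]{OT}, given by the products $\prod_{b\in B}(e_b-e_0)$ with $B$ nbc.
\end{remark}

\section{Proof of the main theorem}

We begin with a lemma which produces real points. It is in the spirit of Bachmann's comparison of $\SH$ with real \'etale sheaves \cite{Bac}, but has a short direct proof.

\begin{lemma}\label{lem:real}
Let $\Omega$ be a field of characteristic not $2$, and let $\chi:\cH\to\Omega$ be a ring homomorphism with $\chi\ab{-1}=-1$. There is a point $u$ of $U$ with values in a real closed field such that $\chi\ab f=\sgn f(u)$ for all $f\in G$.
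\end{lemma}

\begin{proof}
We first show that a non-nilpotent $y\in\pi^0(U)$ stays non-nilpotent over some residue field. By (B) and Zorn's lemma, there is a minimal closed subscheme $Z$ on which $y$ is not nilpotent. It is nonempty, and it is reduced by (B). Let $z$ be the generic point of an irreducible component, so that $\cO_{Z,z}=\kappa(z)$. If $y$ were nilpotent over $\kappa(z)$, it would be nilpotent on an affine neighbourhood of $z$ in $Z$. By minimality, it would also be nilpotent on the closed complement. Then $\one[y^{-1}]=0$ in $\SH(Z)$, and $y$ would be nilpotent on $Z$ by compactness, a contradiction.

We have $\chi\ab f=\pm1$ for all $f$, since $\ab f^2=1$ in $\cH$. Take $f_1,\dots,f_m$ with $m\geq1$ and $\chi\ab{f_i}=-1$. The element $y=\prod_i(\ab{f_i}-1)$ has $\chi(y)\neq0$. It is therefore non-nilpotent in the Grothendieck-Witt ring of some residue field of $U$. An element of rank zero whose signatures all vanish is nilpotent \cite[Chapter III, \S3]{MH}. So this field has an ordering in which all the $f_i$ are negative.

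The real spectrum of $U$ is compact in the constructible topology \cite[\S7.1]{BCR}. Hence there is a single point $u$ at which every $f$ with $\chi\ab f=-1$ is negative. If $\chi\ab f=1$, apply this to $-f$.
\end{proof}

We also need a description of $R_\Sigma[\eta^{-1}]$. The ring $W=\kk[\eta^{-1}]$ is commutative, since $\epsilon=1$ there. In terms of the generators $\ab f=1+\eta(f)$, relation (2) says that $\ab{fg}=\ab f\ab g$. So $R_\Sigma[\eta^{-1}]$ is the quotient of the group ring $W[G]$ in which each constant $\lambda$ is identified with $\ab\lambda\in W$ and
\begin{equation}\label{eq:groupring}
(\ab{f_1}-1)\cdots(\ab{f_t}-1)=0\qquad\text{for }(f_1,\dots,f_t)\in\Sigma.
\end{equation}
For a character $\sigma:\cO(S)^\times\to\{\pm1\}$, let $P_\sigma$ be the quotient of $\bZ[G]$ by \eqref{eq:groupring} and the relations $\ab\lambda=\sigma(\lambda)$. A homomorphism from $W$ to a field $\Omega$ sends $\ab\lambda$ to $\sigma(\lambda)$ for some such $\sigma$, which we take to be trivial in characteristic two. Then
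\begin{equation}\label{eq:fibre}
\Omega\otimes_\kk R_\Sigma=\Omega\otimes_\bZ P_\sigma .
\end{equation}

\begin{proposition}\label{prop:necessary}
Condition \textup{(a)} implies \textup{(C)} and \textup{(R)}. Condition \textup{(C)} implies that $M_s$ is constant.
\end{proposition}

\begin{proof}
Let $F$ be a field and $s:\Spec F\to S$ a morphism. Take $E=s_*\one$. By adjunction, (A) and \eqref{eq:basechange}, the diagonal part of $\rho_E$ is an isomorphism
\begin{equation}\label{eq:point}
\KMW_*(F)\otimes_\kk R_\Sigma\xrightarrow{\ \sim\ }\pi^*(U_F).
\end{equation}
By Proposition \ref{prop:finite}, the target is the ring $\cH$ of the arrangement over $F$. Tensoring with $\bZ$ over $\KMW_*(F)$ gives (C), by \eqref{eq:augment} and Remark \ref{rem:OS}.

Suppose that (R) fails at $u\in U(F)$, with $F$ real closed. Then there are an odd prime $p$ and a nonzero homomorphism $v:Q\to\bF_p$ killing the divisors of all pivots at $u$. Let $\sigma(\lambda)=\sgn\lambda(u)$, and map $\KMW_*(F)$ to $\bF_p$ by $\eta\mapsto1$ and $[a]\mapsto\sgn(a)-1$. By \eqref{eq:fibre} and \eqref{eq:point}, we have $\ab f^2=1$ in $\bF_p\otimes P_\sigma$ for all $f$. On the other hand,
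\[
\ab f\longmapsto\sgn f(u)\cdot\bigl(1+v(\dv f)\,\delta\bigr)
\]
defines a homomorphism $P_\sigma\to\bF_p[\delta]/(\delta^2)$. Indeed, if a word of $\Sigma$ has one positive letter, the corresponding factor in \eqref{eq:groupring} goes to zero. If it has several, the product goes to a multiple of $\delta^2$. This homomorphism sends $\ab f^2$ to $1+2v(\dv f)\delta$. Thus $v=0$, a contradiction.

Finally, (C) shows that $I_s$ does not depend on $s$. This ideal determines $M_s$, because a set $\{i_0,\dots,i_t\}$ is dependent exactly when the product \eqref{eq:OS} vanishes in $A_s$ \cite[\S3.1]{OT}.
\end{proof}

For the converse, assume (C). Write $R=R_\Sigma$, let $\cN$ be the kernel of $R\to\cH$, and let $r$ be the number of nbc sets. With $x_i=(\phi_i)$ as before, Proposition \ref{prop:finite} gives a decomposition of left $\kk$-modules
\begin{equation}\label{eq:split}
R=\cN\oplus\bigoplus_{B\text{ nbc}}\kk x_B .
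\end{equation}

\begin{lemma}\label{lem:modeta}
Condition \textup{(C)} implies $\cN=\eta\cN$.
\end{lemma}

\begin{proof}
In $R/\eta R$ we have $(\lambda\prod\phi_i^{a_i})=[\lambda]+\sum a_ix_i$. Let $F_d$ be the $\kk$-span of the products of at most $d$ of the $x_i$. This filtration of $R/\eta R$ is multiplicative and exhaustive. The ring homomorphism $T(Q)\to R/\eta R$ given by $e_i-e_0\mapsto x_i$ sends $\dv w$ into $F_{t-1}$ for each $w\in\Sigma$ of length $t$.

By (C) and Remark \ref{rem:OS}, every tensor of degree $d$ is an integral combination of nbc monomials and of tensors $a\otimes\dv w\otimes b$ of degree $d$. So $F_d/F_{d-1}$ is spanned by nbc monomials. By induction they span $R/\eta R$, and \eqref{eq:split} gives $\cN/\eta\cN=0$.
\end{proof}

\begin{lemma}\label{lem:span}
Assume \textup{(C)}. A subgroup of $Q$ which contains the divisor of at least one letter of each word of $\Sigma$ is equal to $Q$.
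\end{lemma}

\begin{proof}
Otherwise the subgroup is killed by a nonzero $v:Q\to\bF_p$ for some prime $p$. The ring homomorphism $T(Q)\to\bF_p$ extending $v$ kills all $\dv w$, so it factors through $A$. But $a^2=0$ in $A$ for all $a\in Q$, which forces $v=0$.
\end{proof}

\begin{proposition}\label{prop:inverteta}
Conditions \textup{(C)} and \textup{(R)} imply $\cN[\eta^{-1}]=0$.
\end{proposition}

\begin{proof}
\emph{Finiteness.} Let $\chi$ be a homomorphism from $R[\eta^{-1}]$ or from some $P_\sigma$ to a field. The character $f\mapsto\chi\ab f^2$ factors through $Q$. By \eqref{eq:groupring}, it is trivial on at least one letter of each word. By Lemma \ref{lem:span}, it is trivial. Hence $\ab f^2-1$ is nilpotent in these commutative rings, for every $f$. They are generated by the $\ab{\phi_i}^{\pm1}$, so $R[\eta^{-1}]$ is finite over $W$ and $P_\sigma$ is finite over $\bZ$.

By \eqref{eq:split}, the $W$-module $\cN[\eta^{-1}]$ is finitely generated. By Nakayama's lemma and \eqref{eq:fibre}, it now suffices to prove
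\[
\dim_\Omega(\Omega\otimes P_\sigma)\le r
\]
for each residue field $\Omega$ of $W$, with its associated character $\sigma$.

\emph{Characteristic two.} For any $\sigma$, the elements $\ab f-1$ generate a nilpotent ideal $\mathfrak m$ of $P_\sigma/2$. The map $f\mapsto\ab f-1\in\mathfrak m/\mathfrak m^2$ is a homomorphism which kills the constants. It induces a surjection from $T(Q)$ onto $\bigoplus_d\mathfrak m^d/\mathfrak m^{d+1}$, and this surjection kills each $\dv w$ by \eqref{eq:groupring}. By (C), it factors through $A/2$. Thus $\dim_{\bF_2}P_\sigma/2\le r$, which settles the case $\mathrm{char}(\Omega)=2$.

It also follows that the abelian group $P_\sigma$ has rank at most $r$. So there are at most $r$ ring homomorphisms $P_\sigma\to\bZ$.

\emph{Other characteristics.} Let $\mathrm{char}(\Omega)\ne2$. By the first step, each maximal ideal of $\Omega\otimes P_\sigma$ is given by a character $\chi:G\to\{\pm1\}$ which extends $\sigma$ and takes the value $1$ on some letter of each word. Such a character defines a homomorphism $P_\sigma\to\bZ$. Hence there are at most $r$ maximal ideals.

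The quotient $\Omega\otimes_\kk\cH$ of $\Omega\otimes P_\sigma$ has dimension $r$ and is generated by commuting elements of square $1$. It is therefore isomorphic to $\Omega^r$, and it accounts for all the maximal ideals. Thus each $\chi$ comes from a homomorphism $\cH\to\Omega$. We have $\chi(-1)=-1$, because $h=0$ in $W$. By Lemma \ref{lem:real}, $\chi$ is the sign character of a real point $u$ of $U$.

Let $(D,\mathfrak n)$ be the local factor of the Artinian ring $\Omega\otimes P_\sigma$ at $\chi$. In $D$ we can write $\ab f=\chi(f)\nu(\dv f)$ for a homomorphism $\nu:Q\to1+\mathfrak n$. If $f$ is negative at $u$, then $\ab f-1$ is invertible in $D$. So \eqref{eq:groupring} gives $\nu(\dv f)=1$ for each pivot $f$ at $u$. By (R), the image of $\nu$ is a finite $2$-group. But $1+\mathfrak n$ has no element of order two, since $2$ is invertible. Thus $\nu$ is trivial and $D=\Omega$. Summing over the maximal ideals gives the required bound.
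\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:necessary} shows that (a) implies (b). Assume (b). By Proposition \ref{prop:finite}, the two-sided ideal $\cN$ is generated by the finitely many monomials coming from $\Sigma_0$. As $\eta$ is central, Proposition \ref{prop:inverteta} gives $\eta^m\cN=0$ for some $m$. By Lemma \ref{lem:modeta}, $\cN=\eta^m\cN=0$. So $R_\Sigma=\cH$, and (a) follows from \eqref{eq:basechange} and Proposition \ref{prop:finite}.

Over a field we have $\kk=\KMW_*(K)$. For $E$ as in (c), the diagonal part of $\rho_E$ is therefore the map $R_\Sigma\to\cH$. Hence (c) is equivalent to (a).

Finally, (a) forces $M_s$ to be constant by Proposition \ref{prop:necessary}. If $M_s$ is constant, every $\Sigma\supset\Sigma_0$ satisfies (a) by Proposition \ref{prop:finite}. The words of $\Sigma_0$ are instances of (3) and (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:length}]
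The words $(f,-f)$ ensure (R), and their divisors generate the kernel of $T(Q)\to\Lambda Q$. The divisors of the other words have degree at most $d$ and map into $I$. Among them are all the generators \eqref{eq:OS} of degree at most $d$. So (C) holds exactly when $I$ is generated in these degrees.
\end{proof}

\begin{remark}\label{rem:example}
By Lemma \ref{lem:modeta}, condition (C) alone is sufficient when $\eta=0$ in $E(S)$, as for motivic cohomology. It is not sufficient in general.

Over $\mathbb R$, take $U=\bP^1\setminus\{p_1,p_2,p_3,p_4\}$ with $(p_i)=(1,2,3,\infty)$, and take $u=0$. The divisors $a_i=p_i-p_{i+1}$ form a basis of $Q$, and $A=\bZ\oplus Q$. For $i<k<j$, let $f$ be the M\"obius transformation sending $p_i,p_k,p_j$ to $0,\infty,1$, and put $(f,1-f)$ and $(1-f,f)$ into $\Sigma$. These words have no pivot at $u$, since $0<f(u)<1$. Their divisors span the same group as the $a_i\otimes a_j$ with $i\ne j$. Add three words $(g,-g)$, with
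\[
\dv g=a_1-a_2,\qquad a_2-a_3,\qquad a_1+a_2+a_3 .
\]
The diagonal parts of their divisors are $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$, which span $\bZ^3$. Thus (C) holds. However, the pivots at $u$ span a subgroup of index $3$ in $Q$. So $\Sigma$ presents the motivic cohomology of $U$, but not $\HH(U)$.
\end{remark}

\section{Combinatorial description of the Steinberg relations}

From now on $S=\Spec K$, and the $n\geq1$ hyperplanes are distinct. Let $L\subset Q\otimes Q$ be the span of the tensors $\dv f\otimes\dv(1-f)$ for the Steinberg units $f$. Such units can have large degree, but $L$ turns out to depend only on $M$.

Over $\mathbb C$, this is a form of the correspondence between resonance and pencils \cite{FY,PY}. To cover all fields, we detect algebraic dependence by valuations instead of differential forms, an idea familiar from \cite{BT}.

\begin{proposition}\label{prop:pencil}
The group $L$ is spanned by the tensors $a\otimes b$ such that $a,b\in Q$ are linearly independent and $ab=0$ in $A$.
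\end{proposition}

\begin{proof}
For a nonconstant Steinberg unit $f$, the divisors of $f$ and $1-f$ are independent, as each function has a zero along which the other equals $1$. Their product vanishes by Remark \ref{rem:OS}.

Conversely, let $a=\dv f$ and $b=\dv g$ be as in the statement. Let $v$ be a valuation on $K(U)$, trivial on $K$, with value group $\Gamma$. It induces a homomorphism $Q\to\Gamma$. For a circuit $\{i,j,k\}$, two of $v(\phi_i),v(\phi_j),v(\phi_k)$ are equal. Hence $\Lambda^2Q\to\Lambda^2(\Gamma\otimes\mathbb Q)$ kills the degree two part of $I$, and $v(f),v(g)$ are linearly dependent over $\mathbb Q$. If $f$ and $g$ were algebraically independent, the monomial valuation of $K(f,g)$ with values $1$ and $\sqrt2$ would extend to $K(U)$ and contradict this. So $K(f,g)$ has transcendence degree one. By the generalized L\"uroth theorem \cite[\S1.2]{Sch}, such a subfield of a rational function field has the form $K(\tau)$.

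For a closed point $z\in\bP^1$, let $D_z$ be its pull-back under $\tau:\bP^N\dashrightarrow\bP^1$. These are nonzero effective divisors without common components. Let $Z\subset\bP^1$ be the set of zeros and poles of $f$ and $g$, viewed as functions of $\tau$. For $z\in Z$, the divisor $D_z$ is supported on the arrangement. So $\kappa(z)$ embeds into the function field of a hyperplane, and $z$ is $K$-rational. Thus $a$ and $b$ lie in the lattice $Q'$ spanned by the $D_x-D_y$ with $x,y\in Z$. Since they are independent, $|Z|\geq3$.

For distinct $x,y,z\in Z$, compose $\tau$ with the M\"obius transformation sending $x,y,z$ to $0,1,\infty$. This is a Steinberg unit, so $(D_x-D_z)\otimes(D_y-D_z)\in L$. Moreover
\begin{equation}\label{eq:square}
(D_x-D_z)^{\otimes2}=(D_x-D_z)\otimes(D_y-D_z)+(D_z-D_x)\otimes(D_y-D_x).
\end{equation}
Therefore $a\otimes b\in Q'\otimes Q'\subset L$.
\end{proof}

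Call a pair $\{i<j\}\subset\{0,\dots,n\}$ \emph{ordinary} if it lies in no circuit with three elements, and let $O$ be the set of such pairs. Let $\theta:Q\otimes Q\to\bZ^O$ record the coefficients of the corresponding $e_i\otimes e_j$.

\begin{lemma}\label{lem:ordinary}
The group $L$ generates the kernel of $T(Q)\to A$ if and only if $I$ is generated in degree two and $\theta(L)=\bZ^O$.
\end{lemma}

\begin{proof}
The kernel is generated in degree two exactly when $I$ is. Its degree two part is spanned by the squares $(e_i-e_j)^{\otimes2}$ and by the tensors $(e_j-e_i)\otimes(e_k-e_i)$ for circuits $\{i,j,k\}$. Those supported on a circuit with three elements lie in $L$, as in \eqref{eq:square}, and are killed by $\theta$. The others are the squares attached to ordinary pairs, which $\theta$ sends to a basis of $\bZ^O$. So the quotient of the degree two part by $L$ is isomorphic to $\bZ^O/\theta(L)$.
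\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steinberg}]
Let $\Sigma$ consist of all words $(f,1-f)$. For the first assertion, by Theorem \ref{thm:main} and Proposition \ref{prop:pencil}, we only have to show that (C) implies (R). By Lemma \ref{lem:span}, the divisors of the Steinberg units span $Q$. Let $f$ be such a unit and $u$ a real point. If $f(u)>1$, then $f$ is a pivot. If $0<f(u)<1$, then $f^{-1}$ is a pivot. If $f(u)<0$, then $1-f$ and $1-f^{-1}$ are pivots, and their quotient is $-f$. In all cases $\dv f$ lies in the span of the divisors of pivots, so (R) holds.

Now let $M$ be supersolvable. For a suitable order its minimal broken circuits have two elements \cite{BZ}, so $I$ is generated in degree two. By Lemma \ref{lem:ordinary}, we have to decide when $\theta(L)=\bZ^O$. We work with the homogeneous forms $\ell_i$.

Suppose that the $\ell_i$ are, up to scalars, the nonzero differences of a finite set of linear forms. Two differences with a common term are either proportional, or form a circuit with the third difference. So an ordinary pair is given by $z_1-z_2$ and $z_3-z_4$ with $z_1,\dots,z_4$ distinct. Consider the units
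\[
f=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_2)(z_3-z_4)},\qquad
1-f=-\frac{(z_1-z_4)(z_2-z_3)}{(z_1-z_2)(z_3-z_4)}.
\]
In the expansion of $\dv f\otimes\dv(1-f)$, every term involves two differences with a common term, except for the two terms pairing $z_1-z_2$ with $z_3-z_4$. Hence $\theta$ sends this tensor to the basis vector of our pair, and $\theta(L)=\bZ^O$.

Conversely, suppose that $\theta(L)=\bZ^O$. Choose a modular flat $X$ of corank one. After rescaling, the forms outside $X$ are $\ell_j=z-z_j$, where $z$ is fixed and the $z_j$ lie in the span of the forms in $X$. By modularity, each nonzero $z_j-z_k$ is proportional to a form in $X$. It remains to see that every $\ell_i$ with $i\in X$ arises in this way, for then $z$ and the $z_j$ form the required set.

If $\ell_i$ does not, then $\{i,j\}$ is ordinary for any $j\notin X$. Some Steinberg unit $f$ contributes to this coordinate of $\theta(L)$. Write $f=F_1/F_3$ and $1-f=F_2/F_3$, where the $F_m$ are pairwise coprime products of forms of the arrangement, up to scalars. Then $F_1+F_2=F_3$, and $\ell_i\ell_j$ divides $F_1F_2F_3$. One of the $F_m$ involves $z$, hence at least two do. Of the two $F_m$ not divisible by $\ell_i$, one therefore has a factor $z-z_k$. These two polynomials are congruent up to sign modulo $\ell_i$. By unique factorization, the other has a factor $z-z_l$ with $z_k\equiv z_l$ modulo $\ell_i$, and $k\neq l$ by coprimality. So $\ell_i$ is proportional to $z_k-z_l$, a contradiction.
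\end{proof}

For example, the differences of $0,1,x_1,\dots,x_N$ define the moduli space $M_{0,N+3}$, whose matroid is that of a complete graph. Its cohomology ring is therefore presented by (1), (2) and the Steinberg relations alone, over every field and for every $E$.

\section{Milnor-Witt \texorpdfstring{$K$}{K}-theory of the coordinate ring}

Write $\mathcal K=\KMW_*(\cO(U))$. This ring differs from the one in Theorem \ref{thm:steinberg}, because its definition does not include the commutation rule between scalars and symbols. By Proposition \ref{prop:finite}, the target of $\gamma$ is $\cH$, so $\gamma$ is a surjection onto a free $\kk$-module.

\begin{proof}[Proof of Theorem \ref{thm:naive}]
(i) Modulo the elements $q(f)$, we have $c=0$ by Lemma \ref{lem:symbols}(iii). The commutation rule then holds, and the quotient of $\mathcal K$ is $R_\Sigma$, where $\Sigma$ is the set of null words of length two. Apply Corollary \ref{cor:length} and the equivalence of (a) and (c).

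(ii) The conditions are necessary by (i) and Proposition \ref{prop:null}. Assume that they hold. By (i), the ideal $\cN=\ker\gamma$ is generated by the $q(f)$, and these lie in $\eta\mathcal K$ by hypothesis. As $\cN$ is a direct summand of the $\kk$-module $\mathcal K$, we get $\cN=\eta\cN$.

We claim that the Steinberg units generate $G$. They generate a subgroup containing $K^\times$. If it were proper, it would be killed by a nonzero homomorphism $v:G\to\bF_p$. Then $\{f,g\}\mapsto v(f)v(g)$ would be well defined on $\KM_2(\cO(U))$. It would send $\{f,-f\}$ to $v(f)^2$, contrary to the hypothesis. This proves the claim. By Lemma \ref{lem:symbols}(ii) and (iv), we now have $\eta q(f)=0$ for all $f$. Hence $\cN=\eta\cN=0$.

(iii) Let $\Gamma\subset K^\times$ be generated by the finitely many scalars $\mu$ such that $\ell_i\equiv\mu\ell_k$ modulo $\ell_j$ for some distinct $i,j,k$. For $f=\lambda\prod\phi_i^{a_i}$, write $\lambda(f)=\lambda$. Suppose that $f$ is a nonconstant Steinberg unit. Then $1-f$ vanishes along some hyperplane $\{\ell_j=0\}$ of $\bP^N$, and $f$ restricts to $1$ on it. Unique factorization modulo $\ell_j$ shows that $\lambda(f)\in\Gamma$. The same holds for $1-f$. Consequently
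\[
\{f,g\}\longmapsto\dv f\otimes\lambda(g)
\]
is a well-defined homomorphism $\KM_2(\cO(U))\to Q\otimes(K^\times/\Gamma)$.

If $K$ is infinite, then $K^\times$ is not finitely generated, and we can choose $\mu\notin\pm\Gamma$. The symbol $\{\mu\phi_1,-\mu\phi_1\}$ has nonzero image. Thus $[\mu\phi_1][-\mu\phi_1]$ is a nonzero element of $\ker\gamma$.

Finally, let $K$ be finite and remove all rational hyperplanes. Then $M$ is a projective geometry, which is supersolvable, so $I$ is generated in degree two. The group $G$ is generated by the nonzero polynomials of degree at most one. The quotient of two of them is either $1$ or a Steinberg unit, so $q$ vanishes on it by Lemma \ref{lem:symbols}(iv). Parts (i) and (iii) of that lemma give $c=0$, and part (ii) then gives $q=0$ on all of $G$. By (i), $\gamma$ is an isomorphism.
\end{proof}

\end{document}
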